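\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\cc{\mathcal{C}}
\def\cn{\mathcal{N}}
\def\co{\mathcal{O}}
\def\cu{\mathcal{U}}
\def\cv{\mathcal{V}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\per}{\operatorname{Per}}

\begin{document}

\title[A short proof of the finiteness of attractors]{A Short Proof of the Finiteness of Attractors for piecewise $C^2$ Maps of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brand\~ao, Palis and Pinheiro proved that a non-flat piecewise $C^2$ map of the interval has finitely many non-periodic attractors: a typical omega-limit set is periodic, is a cycle of intervals, or is traced by critical orbits. We give a short and elementary proof, which consists in pulling back a single gap of the omega-limit set along the orbit. It uses no induced maps, no expansion and no information on wandering intervals.
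\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Attractors describe where typical orbits go, and a basic question about a dynamical system is whether finitely many of them suffice. Palis \cite{Pa} conjectured that they do for a dense set of systems. On the interval, once periodic attractors are set aside, the answer is positive for every map in some wide classes.

This was shown by Blokh and Lyubich \cite{BL91} for unimodal maps with negative Schwarzian derivative, and by Lyubich \cite{Ly} for $C^2$ maps with non-flat critical points; see also van Strien and Vargas \cite{vSV}. These works rely on the absence of wandering intervals, which fails when discontinuities are allowed. Brand\~ao, Palis and Pinheiro overcame this obstacle, first under negative Schwarzian derivative \cite{BPP14} and then for all non-flat piecewise $C^2$ maps \cite{BPP}.

Our purpose is to give a short proof of the latter result. The proof in \cite{BPP} starts from the Koebe principle of \cite{vSV}. It locates the limit sets of wandering intervals, constructs small nice intervals whose return maps have almost affine branches, induces again to gain expansion, and applies an ergodicity lemma for Markov maps. We replace all these steps by one observation (Lemma~\ref{LemGap}): at suitable times, the pullbacks of most of a gap of the omega-limit set cover no point more than twice. This gives at once the distortion control and the small scales needed for a density point argument. The only results we quote are Lebesgue's density theorem and the expansion of cross-ratios by maps with negative Schwarzian derivative.

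Several ingredients are borrowed. The modification of the map in Section~\ref{SecProofs} is the device of \cite{BPP14,BPP}. The induction in Lemma~\ref{LemSchwartz} is Schwartz's \cite{Sc}, carried out with cross-ratios in the manner of \cite{MvS,vSV}. Bounds on the intersection multiplicity of pullbacks at times of first entry go back to Blokh and Lyubich \cite{BL89}, \cite[\S3]{Ly}, and pulling back a hole to a density point is a classical method, see for instance \cite{Mar}. The facts in Section~\ref{SecSetting} are standard (compare \cite{BPP14}), and we include their proofs.

\subsection{Statement of the main results}

Throughout, $\cc_f\subset(0,1)$ is a finite set, called the \emph{exceptional set}, and $f:[0,1]\setminus\cc_f\to[0,1]$ is a $C^2$ map with nowhere vanishing derivative. Values that $f$ may be given on $\cc_f$ affect only countably many orbits, and we ignore them. We assume that $f$ is \emph{non-flat}: for each $c\in\cc_f$ and each side of $c$, if $b$ is the limit of $f$ at $c$ from that side, there is $\alpha\ge1$ such that $|f-b|^{1/\alpha}$ extends to a $C^2$ diffeomorphism on a closed one-sided neighborhood of $c$.

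A \emph{lateral point} $p_-$ or $p_+$ is a point $p$ together with one of its sides. Since $f$ is strictly monotone on one-sided neighborhoods, it sends lateral points to lateral points. The orbit $\co_f^+(s)\subset[0,1]$ of a lateral point $s$ is the set of points underlying $s,f(s),f^2(s),\dots$. If $f^k(s)=s$ for some $k\ge1$, this orbit is \emph{periodic-like}. It is \emph{attracting} if, in addition, all points of a one-sided neighborhood of $s$ converge to $s$ under $f^k$.

Let $\omega_f(x)$ be the omega-limit set of $x$. The \emph{basin} of a compact set $A$ is $\beta_f(A)=\{x\,;\,\omega_f(x)\subset A\}$. Following Milnor \cite{Mi}, $A$ is an \emph{attractor} if $\leb(\beta_f(A))>0$ and $\leb(\beta_f(A)\setminus\beta_f(A'))>0$ for every compact $A'\subsetneq A$. We write $\BB_0(f)$ for the union of the basins of the attracting periodic-like orbits, $\per(f)$ for the set of periodic points, and $\co_f^-(U)=\bigcup_{n\ge0}f^{-n}(U)$.

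\begin{maintheorem}[Brand\~ao, Palis and Pinheiro]\label{ThmA}
A non-flat piecewise $C^2$ map $f$ as above has finitely many attractors $A_1,\dots,A_n$ such that
$$\leb\big(\beta_f(A_1)\cup\dots\cup\beta_f(A_n)\cup\BB_0(f)\cup\co_f^-(\per(f))\big)=1.$$
Each $A_j$ is the omega-limit set of a positive measure set of points, and for almost every $x\notin\BB_0(f)\cup\co_f^-(\per(f))$ there is $j$ with $\omega_f(x)=A_j$.

Any attractor whose basin meets $\BB_0(f)\cup\co_f^-(\per(f))$ in a null set is a union of some of the $A_j$, so there are only finitely many such attractors.
\end{maintheorem}

\begin{remark}
The last clause of \cite[Theorem A]{BPP} asks that $\omega_f(x)=A_j$ for almost every $x\in\beta_f(A_j)$. Taken literally, this is false. Let $f(x)=2x$ on $[0,\frac14)$, $f(x)=2x-\frac12$ on $(\frac14,\frac12)$ and $f(x)=\frac x2+\frac14$ on $(\frac12,1]$. Almost every $x<\frac12$ has $\omega_f(x)=[0,\frac12]$, so this interval must be one of the $A_j$. But its basin contains $(\frac12,1]$, where $\omega_f(x)=\{\frac12\}$. The same exception occurs for smooth maps \cite[Corollary 1.2]{Ly}. We have therefore stated the clause in the form that the argument of \cite{BPP} yields, which is also the form used in \cite{BPP14}. Neither that argument nor ours decides whether one $A_i$ can lie inside another.
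\end{remark}

As in \cite{BPP}, finiteness comes from a description of typical limit sets. A \emph{cycle of intervals} is a finite union of non-trivial closed intervals in which some orbit is dense. Put $\cc_f^\pm=\{c_-,c_+\,;\,c\in\cc_f\}$, and let $\cu(x)$ be the set of those $s\in\cc_f^\pm$ such that the orbit of $x$ enters every one-sided neighborhood of $s$.

\begin{maintheorem}[Brand\~ao, Palis and Pinheiro]\label{ThmB}
For almost every $x\notin\BB_0(f)\cup\co_f^-(\per(f))$, either $\omega_f(x)$ is a cycle of intervals or
$$\omega_f(x)=\bigcup_{s\in\cu(x)}\overline{\co_f^+(f(s))}=\bigcup_{s\in\cu(x)}\overline{\co_f^+(s)}.$$
\end{maintheorem}

We do not treat the further results of \cite{BPP} on the fine structure of these sets and on the growth of derivatives.

\section{Setting and preliminary facts}\label{SecSetting}

The \emph{branches} of $f$ are the components of $[0,1]\setminus\cc_f$. The set of one-sided limits of $f$ at points of $\cc_f$ is denoted by $\cv_f$. We say that $f^k$ is \emph{defined} on an interval if no point of the interval lands in $\cc_f$ at a time less than $k$. In that case $f^k$ is monotone on it. A set $P$ is \emph{invariant} if $f(P\setminus\cc_f)\subset P$.

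From now on $x$ denotes a point outside the countable set $\co_f^-(\cc_f)$, and $x_n=f^n(x)$. The set $\omega_f(x)$ is compact and invariant. If a subsequence of the $x_n$ tends to a lateral point $s$ (that is, from the corresponding side), then its image under $f^j$ tends to $f^j(s)$.

\begin{Lemma}\label{LemTop}\leavevmode
\begin{enumerate}
\item If $\omega_f(x)$ is finite, then $x\in\BB_0(f)\cup\co_f^-(\per(f))$.
\item If $\omega_f(x)$ is infinite, then the $x_n$ are distinct, and none of them lies in an interval $I$ on which some $f^k$, $k\ge1$, is defined and satisfies $f^k(I)\subset I$. Moreover, between any two of them there is a point of $\co_f^-(\cc_f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume that the $x_n$ are distinct. For large $n$, the point $x_n$ lies close to exactly one point of $\omega_f(x)$ and on a definite side of it. This defines a lateral point $s_n$, and $s_{n+1}=f(s_n)$ for large $n$. As the $s_n$ take finitely many values, there are $m$, $k\ge1$ and a lateral point $s=f^k(s)$ such that $x_{m+jk}\to s$ as $j\to\infty$. The map $f^k$ is increasing on a one-sided neighborhood of $s$. So, for large $j$, all points between $s$ and $x_{m+jk}$ also converge to $s$ under $f^k$. Hence $x\in\BB_0(f)$.

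(2) The $x_n$ are clearly distinct. If $x_n\in I$, the sequence $(x_{n+2kj})_j$ is monotone, because $f^{2k}$ is increasing on $I$. It thus tends to a lateral point, and $\omega_f(x)$ has at most $2k$ elements, a contradiction. Finally, suppose that the closed interval $J$ bounded by $x_n$ and $x_{n+k}$ misses $\co_f^-(\cc_f)$. Then $I=\bigcup_{j\ge0}f^{jk}(J)$ is an interval of the kind just excluded.
\end{proof}

\begin{Lemma}\label{LemCycle}
If $\omega_f(x)$ has non-empty interior, it is a cycle of intervals. At most $\#\cc_f$ omega-limit sets have non-empty interior.
\end{Lemma}

\begin{proof}
Let $U$ be the interior of $\omega_f(x)$ in $\RR$, an invariant set. Each component of $U$ contains two points of the orbit of $x$, hence a point of $\co_f^-(\cc_f)$ by Lemma~\ref{LemTop}. A component that misses $\cc_f$ is mapped into a single component, and so leads in finitely many steps to one that meets $\cc_f$. A component that meets $\cc_f$ is mapped into finitely many components. Therefore the components meeting $\cc_f$ and their successors form a finite non-empty family with invariant union $U'$. The orbit of $x$ enters $U'$, so $\omega_f(x)=\overline{U'}$ is a cycle of intervals, and it has a point of $\cc_f$ in its interior.

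If the interiors of $\omega_f(x)$ and $\omega_f(y)$ share a point, each of the two orbits enters the limit set of the other. Then $\omega_f(x)=\omega_f(y)$, which proves the bound.
\end{proof}

\section{Distortion of cross-ratios}

This section contains all the estimates we need. For four points $t,u,v,w$ in strictly increasing or strictly decreasing order, put
$$\chi(t,u,v,w)=\frac{|v-u|\,|w-t|}{|u-t|\,|w-v|}\ \ge\ \frac{|v-u|}{|w-v|}.$$
Recall that $\chi$ does not decrease under a $C^3$ diffeomorphism $Q$ of an open interval whose Schwarzian derivative $SQ=(\log|DQ|)''-\frac12\big((\log|DQ|)'\big)^2$ is negative \cite[Section IV.1]{MvS}.

\begin{Lemma}\label{LemCross}
There is $K>0$ such that, whenever $t,u,v,w$ lie in this order in the interior of a branch,
$$\chi(t,u,v,w)\le e^{K|w-u|}\,\chi\big(f(t),f(u),f(v),f(w)\big).$$
\end{Lemma}

\begin{proof}
Fix a branch $B$ with endpoints $c<c'$, and let $\alpha,\beta\ge1$ be the exponents of $f$ at $c_+$ and $c'_-$ (the exponent at $0$ and at $1$ is one). Define $Q$ on $[0,1]$ by $Q(0)=f(c_+)$ and
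$$DQ(y)=\lambda\, y^{\alpha-1}(1-y)^{\beta-1},$$
with $\lambda$ chosen so that $Q(1)=f(c'_-)$. Either $Q$ is affine or $(\log|DQ|)''<0$ on $(0,1)$. In both cases $Q$ does not decrease $\chi$.

Write $f|_B=Q\circ\psi$. The function $\rho=|Q-Q(0)|^{1/\alpha}$ is an analytic diffeomorphism near $0$, and $\psi=\rho^{-1}\circ|f-f(c_+)|^{1/\alpha}$ near $c$. The same holds at $c'$. By non-flatness, $\psi$ extends to a $C^2$ diffeomorphism $[c,c']\to[0,1]$. Hence the symmetric function
$$\Delta(y,z)=\log\frac{\psi(z)-\psi(y)}{z-y}=\log\int_0^1D\psi\big(y+\theta(z-y)\big)\,d\theta$$
is Lipschitz. Applying $\psi$ changes $\log\chi(t,u,v,w)$ by
$$\big(\Delta(u,v)-\Delta(w,v)\big)+\big(\Delta(t,w)-\Delta(t,u)\big),$$
which is bounded in absolute value by a constant times $|w-u|$.
\end{proof}

\begin{Lemma}\label{LemSchwartz}
Suppose that $f^k$ is defined on an open interval containing $t,u,v,w$, in this order. Let $\chi_i$ be the cross-ratio of the images of these points under $f^i$, and let $\delta_i=|f^i(w)-f^i(v)|$. If $\sum_{i<k}\delta_i\le2$ and $\chi_k\le e^{-5K}$, then $|v-u|\le|w-v|$.
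\end{Lemma}

\begin{proof}
We show by descending induction that
\begin{equation}\label{EqInd}
\chi_i\le\exp\Big(-5K+2K\sum_{i\le j<k}\delta_j\Big).
\end{equation}
Note that the right-hand side is at most $e^{-K}$. The case $i=k$ is given. If \eqref{EqInd} holds for $i+1$, Lemma~\ref{LemCross} first gives $\chi_i\le e^K\chi_{i+1}\le1$. Consequently $|f^i(w)-f^i(u)|\le2\delta_i$, and the same lemma now gives $\chi_i\le e^{2K\delta_i}\chi_{i+1}$. This proves \eqref{EqInd}. In particular $\chi_0\le1$.
\end{proof}

\section{Pulling back a gap}

The goal of this section is the following proposition, which is the heart of the proof.

\begin{Proposition}\label{PropMain}
Let $P$ be a closed invariant set containing $\cv_f\cup\{0,1\}$. Then $\omega_f(x)\subset P$ for almost every $x$ such that $\omega_f(x)$ is infinite and nowhere dense.
\end{Proposition}

Fix $x$ such that $\omega_f(x)$ is infinite, nowhere dense and not contained in $P$. Let $T$ be a component of $[0,1]\setminus P$ that meets $\omega_f(x)$. It is an open interval. Choose a rational $q\in T\setminus\omega_f(x)$ to the right of some point of $T\cap\omega_f(x)$, and let $p$ be the last point of $\omega_f(x)$ before $q$. Thus
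$$[p,q]\subset T,\qquad p\in\omega_f(x),\qquad (p,q]\cap\omega_f(x)=\emptyset.$$

The image of each branch has its endpoints in $P$. So, if it meets an open interval disjoint from $P$, it contains that interval, and the preimage of the interval in the branch is again disjoint from $P$. It follows by induction that, whenever $m\le n$ and $x_n\in T$, there is a diffeomorphism $h_{m,n}$ of $T$ onto an open interval on which $f^{n-m}$ is defined, with
$$f^{n-m}\circ h_{m,n}=\mathrm{id}_T\qquad\text{and}\qquad h_{m,n}(x_n)=x_m.$$
These maps satisfy $f^k\circ h_{m,n}=h_{m+k,n}$ for $0\le k\le n-m$.

\begin{Lemma}\label{LemGap}
There are rationals $a\in(p,q)$, arbitrarily close to $p$, for which the interval $H=(a,q)$ has the following property. For some $N\ge0$ and some infinite set $\cn$ of integers $n\ge N$:
\begin{enumerate}
\item $x_m\notin H$ for all $m\ge N$;
\item $x_n\in T$ and $x_n<a$ for $n\in\cn$, and $x_n\to p$ along $\cn$;
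\item $\displaystyle\sum_{m=N}^n|h_{m,n}(H)|\le2$ for each $n\in\cn$, and $\displaystyle\sum_{n\in\cn}|h_{N,n}(H)|\le2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We choose $a$, $N$ and $\cn$ in one of two ways.

\emph{Case 1: the orbit of $x$ visits $(p,q)$ finitely often.} Take any rational $a\in(p,q)$, and take $N$ such that $x_m\notin[p,q]$ for $m\ge N$. The orbit accumulates on $p$ from the left. Let $\cn$ be the infinite set of times of closest approach: those $n\ge N$ such that $x_n\in T$, $x_n<p$, and $x_m\notin[x_n,p]$ for $N\le m<n$.

\emph{Case 2: the orbit of $x$ visits $(p,q)$ infinitely often.} These visits tend to $p_+$. By Lemma~\ref{LemTop} there is $d\in(p,q)$, as close to $p$ as we wish, with $f^\ell(d)\in\cc_f$ for some $\ell\ge0$. Take a rational $a\in(d,q)$ close to $d$, and take $N$ such that $x_m\notin[d,q]$ for $m\ge N$. Let $\cn$ be the set of $n\ge N+\ell$ such that $x_n\in(p,d)$ while none of the $\ell$ preceding points of the orbit lies in $(p,d)$. If $\cn$ were finite, consecutive visits to $(p,d)$ would eventually be at most $\ell$ steps apart. Then $\omega_f(x)$ would be contained in the finite set underlying $p_+,f(p_+),\dots,f^\ell(p_+)$. So $\cn$ is infinite.

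Items (1) and (2) hold in both cases.

\begin{claim}
If $n\in\cn$, $N\le m<n$ and $h=h_{m,n}$ is increasing, then $h(H)\cap H=\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise $h(a)<q$ and $h(q)>a$. The first inequality gives $x_m=h(x_n)<q$. Since $\omega_f(x)$ is invariant and misses $(p,q)$, it also misses $(h(p),h(q))$. As $p\in\omega_f(x)$ and $h(q)>p$, we get $h(p)\ge p$.

In Case 1, $x_m\notin[x_n,q]$, so $x_m<x_n$. The interval $I=h([x_n,p])=[x_m,h(p)]$ then contains $[x_n,p]=f^{n-m}(I)$. This contradicts Lemma~\ref{LemTop}.

In Case 2, $x_m=h(x_n)>h(p)\ge p$, so $x_m\in(p,d)$, and $n-m>\ell$ by the definition of $\cn$. But $d\in(x_m,h(q))\subset h(T)$, and $f^{n-m}$ is defined on $h(T)$. This contradicts $f^\ell(d)\in\cc_f$.
\end{proof}

Now suppose that a point $y$ lies in both $h_{m,n}(H)$ and $h_{m',n'}(H)$, where $n,n'\in\cn$, $m,m'\ge N$, and $k=n-m$ is smaller than $k'=n'-m'$. Then $f^k(y)\in H\cap h_{m'+k,n'}(H)$. By the Claim, $h_{m'+k,n'}$ is decreasing, so $Df^k(y)$ and $Df^{k'}(y)$ have opposite signs. Hence no point lies in three such intervals with distinct values of $n-m$. In each of the sums in (3) these values are distinct, and (3) follows.
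\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropMain}]
For each open interval $H$ with rational endpoints, let $E_H=[0,1]\setminus\co_f^-(H)$. Let $Z$ be the set of points that belong to some $E_H$ without being density points of it. By Lebesgue's theorem $Z$ is a null set, and so is $\co_f^-(Z)$, because $f$ is a diffeomorphism on each branch. It suffices to show that the point $x$ fixed above lies in $\co_f^-(Z)$.

Pick $t\in T$ with $t<p$. Apply Lemma~\ref{LemGap} with $a$ so close to $p$ that $\chi(t,p,a,q)<e^{-5K}$. For large $n\in\cn$ we have $t<x_n<a$ and $\chi(t,x_n,a,q)<e^{-5K}$. By the first bound in (3), Lemma~\ref{LemSchwartz} applies to the images of $t,x_n,a,q$ under $h_{N,n}$, with $k=n-N$. It gives
$$|h_{N,n}([x_n,a])|\le|h_{N,n}(H)|.$$
Thus $h_{N,n}(H)$, which is disjoint from $E_H$, fills at least half of the interval $J_n=h_{N,n}([x_n,q])$. This interval has $x_N$ as an endpoint, and $|J_n|\to0$ along $\cn$ by the second bound in (3). So $x_N$ is not a density point of $E_H$. Since $x_N\in E_H$ by (1), we conclude that $x_N\in Z$.
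\end{proof}

\section{Finiteness of non-periodic attractors: proofs of Theorems~\ref{ThmA} and \ref{ThmB}}\label{SecProofs}

For $\cu\subset\cc_f^\pm$, consider the closed invariant set
$$P_\cu=\bigcup_{s\in\cu}\overline{\co_f^+(f(s))}.$$
For every $x$ we have
\begin{equation}\label{EqEasy}
P_{\cu(x)}\subset\bigcup_{s\in\cu(x)}\overline{\co_f^+(s)}\subset\omega_f(x).
\end{equation}
To reverse these inclusions, we change $f$ near the lateral exceptional points that the orbit does not approach.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Lemmas~\ref{LemTop} and \ref{LemCycle} and by \eqref{EqEasy}, it is enough to prove that $\omega_f(x)\subset P_{\cu(x)}$ for almost every $x$ whose limit set is infinite and nowhere dense.

Fix $\cu\subset\cc_f^\pm$ and a rational $\delta>0$ smaller than half the length of every branch. Let $V$ be the union of the open one-sided $\delta$-neighborhoods of the points of $\cc_f^\pm\setminus\cu$. Let $X$ be the set of those $x$ with $\omega_f(x)$ infinite and nowhere dense such that $\cu(x)=\cu$ and the orbit of $x$ avoids $V$. Countably many such sets $X$ cover all the points in question, so we may work with one of them and assume it non-empty. Then \eqref{EqEasy} shows that $P_\cu\cap V=\emptyset$.

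Remove $V$ from the branches of $f$, and prolong the remaining pieces of the graph monotonically over $V$, $[-1,0]$ and $[1,2]$ until they reach height $-1$ or $2$. We do this in a $C^2$ way, with non-zero derivative up to the new ends. The result is a non-flat piecewise $C^2$ map $g:[-1,2]\setminus\cc_f\to[-1,2]$ that agrees with $f$ on $[0,1]\setminus(V\cup\cc_f)$, and whose values at $-1$, at $2$ and at the points of $\cc_f^\pm\setminus\cu$ lie in $\{-1,2\}$.

The closed set $P=P_\cu\cup\{-1,2\}$ is $g$-invariant and contains $\cv_g$. Points of $X$ have the same orbits under $f$ and $g$. Proposition~\ref{PropMain}, applied to $g$ after rescaling the interval, gives
$$\omega_f(x)=\omega_g(x)\subset P\cap[0,1]=P_\cu$$
for almost every $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $Y=[0,1]\setminus\big(\BB_0(f)\cup\co_f^-(\per(f))\big)$. By Theorem~\ref{ThmB} and Lemma~\ref{LemCycle}, for almost every $x\in Y$ the set $\omega_f(x)$ belongs to a fixed finite list, made of at most $\#\cc_f$ cycles of intervals and the sets $P_\cu$, $\cu\subset\cc_f^\pm$. Let $A_1,\dots,A_n$ be the members of the list that equal $\omega_f(x)$ for a positive measure set of points $x\in Y$. Those points do not lie in the basin of any smaller compact set, so each $A_j$ is an attractor. Almost every $x\in Y$ satisfies $\omega_f(x)=A_j$ for some $j$, which gives the formula in the statement.

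Finally, let $A$ be an attractor whose basin lies in $Y$ up to a null set, and let $A'$ be the union of the $A_j$ contained in $A$. Then $\leb(\beta_f(A)\setminus\beta_f(A'))=0$, and so $A=A'$.
\end{proof}

\end{document}
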